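\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[An elementary proof of the maximum principle]{An elementary proof of the maximum principle for stable operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the maximum principle of Grube and Hensiek for integrable subsolutions of symmetric stable operators. An explicit test function takes the place of the existence and regularity theory for the Dirichlet problem.
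\end{abstract}

\maketitle

\section{Introduction}

A classical proof of the maximum principle for the Laplacian runs as follows. If $u$ is subharmonic in $\Omega$, then so is $u_+=\max\{u,0\}$, by the inequality of Kato \cite{Kato}. If $u_+$ vanishes on $\partial\Omega$, one tests it against a function $\phi\ge0$ with $-\Delta\phi\ge1$ and zero boundary values, and obtains $\int_\Omega u_+\le0$. Duality arguments of this kind underlie the $L^1$-theory of Brezis, see e.g.\ the article \cite{BCMR} by Brezis, Cazenave, Martel and Ramiandrisoa. They have the advantage that $\phi$ only needs to satisfy an inequality. This note uses that freedom in a nonlocal setting.

For the fractional Laplacian $(-\Delta)^s$, $s\in(0,1)$, a maximum principle for distributional subsolutions which are upper semicontinuous on $\overline\Omega$ is due to Silvestre \cite[Proposition 2.17]{Sil}. Some control at the boundary is necessary, since $(1-|x|^2)^{s-1}\1_{B_1}(x)$ is $s$-harmonic in $B_1$. Chen and V\'eron \cite{CV} carried the $L^1$-theory over to $(-\Delta)^s$. D\'iaz, G\'omez-Castro and V\'azquez \cite[Section 3]{DGV} showed, by cutting off test functions, that local solutions in a $C^2$-domain are unique under the condition $u\dist(\cdot,\Omega^c)^{-s}\in L^1(\Omega)$. Under the weaker condition \eqref{eq:strip} below, Liu and Zhuo \cite[Theorem 1.1]{LZ} proved a maximum principle for $(-\Delta)^s$ in domains with exterior balls. Their article is built on a construction of the Green function and the Poisson kernel. For the ball see also Li and Liu \cite{LL}.

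Grube and Hensiek \cite{GH} treated all nondegenerate symmetric stable operators. These are given by
\begin{equation}\label{eq:operator}
A_sf(x):=\mathrm{p.v.}\int_{\R^d}\big(f(x)-f(x+h)\big)\,\nu(\dd h),\qquad
\nu(U):=\int_{S^{d-1}}\int_\R\frac{\1_U(r\theta)}{|r|^{1+2s}}\di r\,\mu(\dd\theta),
\end{equation}
where $s\in(0,1)$ and $\mu$ is a nonnegative measure on the unit sphere with
\begin{equation}\label{eq:nondeg}
\Lambda:=\mu(S^{d-1})<\infty,\qquad
\lambda:=\inf_{\omega\in S^{d-1}}\int_{S^{d-1}}|\omega\cdot\theta|^{2s}\,\mu(\dd\theta)>0.
\end{equation}
An open set $\Omega\subset\R^d$ satisfies the uniform exterior ball condition with radius $\rho>0$ if for each $z\in\partial\Omega$ there is a ball $B_\rho(a)\subset\Omega^c$ with $|z-a|=\rho$. We write $\delta(x):=\dist(x,\Omega^c)$. We prove the main theorem of \cite{GH} in the following form.

\begin{theorem}\label{th:main}
Let $\Omega\subset\R^d$ be a bounded open set satisfying the uniform exterior ball condition with radius $\rho$, and let $A_s$ be given by \eqref{eq:operator} and \eqref{eq:nondeg}. Suppose that $u:\R^d\to\R$ is measurable, integrable over $\Omega$, and
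\begin{align}
(u,A_s\eta)_{L^2(\R^d)}&\le0\quad\text{for all nonnegative }\eta\in C_c^\infty(\Omega),\label{eq:sub}\\
u&\le0\quad\text{a.e.\ on }\Omega^c.\label{eq:ext}
\end{align}
Then, with a constant $C=C(d,s,\lambda,\Lambda,\rho,\diam\Omega)$,
\begin{equation}\label{eq:estimate}
\int_{\{\delta\ge\varepsilon\}}u_+\di x\le C\,\varepsilon^{-s}\int_{\{0<\delta<\varepsilon\}}u_+\di x\qquad\text{for all }\varepsilon>0.
\end{equation}
In particular, $u\le0$ a.e.\ in $\Omega$ provided that
\begin{equation}\label{eq:strip}
\liminf_{\varepsilon\to0+}\,\varepsilon^{-s}\int_{\{0<\delta<\varepsilon\}}u_+\di x=0.
\end{equation}
\end{theorem}

\begin{rem}\label{rem:main}
\begin{enumerate}[(i)]
\item For $\eta$ as in \eqref{eq:sub}, the function $A_s\eta$ is bounded, and it is nonpositive on $\Omega^c$. Hence $uA_s\eta$ is integrable over $\Omega$ and, by \eqref{eq:ext}, nonnegative a.e.\ on $\Omega^c$. So the integral in \eqref{eq:sub} is well defined in $(-\infty,\infty]$ without any assumption on the tail of $u$.
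\item Theorem \ref{th:main} contains \cite[Theorem 1.1]{GH}. There it is assumed in addition that $\Omega$ is a Lipschitz domain, that $u$ belongs to a weighted space $L^1(\R^d,\nu^\star(x)\dd x)$, and that \eqref{eq:strip} holds with a full limit.
\item The exterior ball condition cannot simply be omitted. For $d\ge2$ and $A_s=(-\Delta)^s$, the shifted fundamental solution $u(x)=|x|^{2s-d}-1$ is positive in $\Omega=B_1\setminus\{0\}$. It satisfies \eqref{eq:sub} and \eqref{eq:ext}, and the integral in \eqref{eq:strip} is $O(\varepsilon^{2s})$.
\end{enumerate}
\end{rem}

We compare our argument with the one in \cite{GH}, which is the only earlier proof for general $\mu$ that we know of. There, $\Omega$ is exhausted by smooth domains with uniform exterior balls, and a Dirichlet problem is solved in each of them. The solutions are controlled by the interior and boundary regularity theorems of Ros-Oton and Serra \cite{RS-stable}, and the remainder in a Green formula is estimated with the coarea formula.

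We keep from \cite{GH} the passage to $u_+$ and the idea of testing with a function supported at distance $\varepsilon$ from the boundary. None of the tools just listed is needed. Our test function is the mollification at scale $\varepsilon$ of
\[
w-w^{3/2},\qquad w=\min\{(\delta-2\varepsilon)_+^s,\,b\},
\]
where $b$ is a small constant. Concavity shows that its image under $A_s$ is at least $c>0$ on $\{\delta\ge4\varepsilon\}$. Scaling shows that this image is $O(\varepsilon^{-s})$ everywhere. These two bounds give the two sides of \eqref{eq:estimate}.

\begin{rem}
Barriers made of the powers $s$ and $3s/2$ of a distance function, and the idea of comparing them with a half-space solution, go back to Ros-Oton and Serra \cite[Section 3]{RS-nonlinear}. See also Fern\'andez-Real and Ros-Oton \cite[Appendix B.2]{FR} and Grube \cite{Gru}. In these works barriers give pointwise bounds through a comparison principle. Here the barrier is the test function. We verify its properties directly, so that no result from the literature enters the proof.
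\end{rem}

\subsection{Outline}
Section \ref{sec:prelim} contains Kato's inequality, a half-space computation and the barrier. In Section \ref{sec:proof} we deduce Theorem \ref{th:main}.

\section{Preliminaries}\label{sec:prelim}

From now on $\Omega\neq\emptyset$ and $A_s$ are as in Theorem \ref{th:main}. We write $a\wedge b:=\min\{a,b\}$ and $a_+^s:=(a_+)^s$. We fix a nonnegative $\zeta\in C_c^\infty(B_1)$ with integral one and put $\zeta_\varepsilon:=\varepsilon^{-d}\zeta(\cdot/\varepsilon)$. For $t>0$ and $0\le\beta<2s$, the definition of $\nu$ gives
\begin{equation}\label{eq:moments}
\int_{\{|h|\le t\}}|h|^2\,\nu(\dd h)=\frac{\Lambda}{1-s}\,t^{2-2s},\qquad
\int_{\{|h|>t\}}|h|^\beta\,\nu(\dd h)=\frac{2\Lambda}{2s-\beta}\,t^{\beta-2s}.
\end{equation}
Since $\nu$ is symmetric, for $f\in C_c^\infty(\R^d)$ we have
\begin{equation}\label{eq:second}
A_sf(x)=\int_{\R^d}D_hf(x)\,\nu(\dd h),\qquad D_hf(x):=f(x)-\frac{f(x+h)+f(x-h)}{2}.
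\end{equation}
For such $f$ the bound $|D_hf|\le C_f(1\wedge|h|^2)$ is $\nu$-integrable, so $A_sf$ is bounded. For other continuous $f$ we define $A_sf(x)\in(-\infty,\infty]$ by \eqref{eq:second} whenever $h\mapsto D_hf(x)$ has a $\nu$-integrable lower bound.

The first lemma is a version of Kato's inequality. The statement is known, see Silvestre \cite[Lemma 2.18]{Sil} for the fractional Laplacian and \cite[Section 2]{GH} for stable operators.

\begin{lemma}\label{lem:kato}
Let $u$ be as in Theorem \ref{th:main}. Then $\int_\Omega u_+A_s\eta\di x\le0$ for all nonnegative $\eta\in C_c^\infty(\Omega)$.
\end{lemma}

\begin{proof}
By Remark \ref{rem:main}(i), the function $f:=u\1_\Omega\in L^1(\R^d)$ also satisfies \eqref{eq:sub}. Let $0<r<\dist(\supp\eta,\Omega^c)$ and $v:=f*\zeta_r\in C_c^\infty(\R^d)$. By Fubini's theorem,
\[
A_sv(x)=\big(f,A_s[\zeta_r(x-\cdot)]\big)_{L^2(\R^d)}\le0\qquad\text{for }x\in\supp\eta.
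\]
We have $D_h(v_+)\le\1_{\{v>0\}}D_hv$ pointwise, because $v_+\ge v$ and $v_+\ge0$. Thus, for every $h$,
\[
\int_{\R^d}v_+\,D_h\eta\di x=\int_{\R^d}\eta\,D_h(v_+)\di x\le\int_{\{v>0\}}\eta\,D_hv\di x.
\]
Integrating the first and the last term against $\nu(\dd h)$ gives $\int v_+A_s\eta\le\int_{\{v>0\}}\eta A_sv\le0$. As $r\to0$ we have $v_+\to f_+$ in $L^1(\R^d)$. Since $A_s\eta$ is bounded, the claim follows.
\end{proof}

Next we recall, with proof, the classical fact that $r_+^s$ is $s$-harmonic on the positive half-line.

\begin{lemma}\label{lem:half}
Let $t>0$, $\omega\in S^{d-1}$ and $p(h):=(t+\omega\cdot h)_+^s$. Then $A_sp(0)=0$ and $\nu(\{p=0\})\ge\frac{\lambda}{2s}t^{-2s}$.
\end{lemma}

\begin{proof}
The integral $A_sp(0)$ converges absolutely by \eqref{eq:moments}. Put $m:=\int|\omega\cdot\theta|^{2s}\mu(\dd\theta)\ge\lambda$. Rescaling $r$ by $t/|\omega\cdot\theta|$ on each line $\R\theta$ with $\omega\cdot\theta\ne0$, we find $\nu(\{p=0\})=\frac{m}{2s}t^{-2s}$ and $A_sp(0)=mt^{-s}I$, where
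\[
I:=\int_0^\infty\frac{2-(1+r)^s-(1-r)_+^s}{r^{1+2s}}\di r
=\frac12\lim_{\kappa\to0+}\bigg(\int_\kappa^1\frac{(1-r)^{s-1}}{r^{2s}}\di r-\int_\kappa^\infty\frac{(1+r)^{s-1}}{r^{2s}}\di r\bigg)
\]
after an integration by parts. The substitution $r=y/(1-y)$ turns the last integral into $\int_{\kappa/(1+\kappa)}^1(1-y)^{s-1}y^{-2s}\di y$. The bracket is therefore $O(\kappa^{2-2s})$, and $I=0$.
\end{proof}

We come to the barrier. For $b\in(0,4/9]$ and $\tau>0$ let
\begin{equation}\label{eq:barrier}
G(w):=(w\wedge b)-(w\wedge b)^{3/2}\quad(w\ge0),\qquad \phi(x):=G\big((\delta(x)-\tau)_+^s\big).
\end{equation}
The function $G$ is concave, nondecreasing and $1$-Lipschitz, with $G(0)=0$ and $0\le G\le1$. In particular, $\phi$ vanishes on $\{\delta\le\tau\}$, and
\begin{equation}\label{eq:holder}
0\le\phi\le1,\qquad|\phi(x)-\phi(y)|\le|x-y|^s\quad\text{for all }x,y\in\R^d.
\end{equation}

\begin{lemma}\label{lem:barrier}
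There are $b\in(0,4/9]$ and $c>0$, depending only on $s,\lambda,\Lambda,\rho$ and $\diam\Omega$, such that for all $\tau>0$ and all $x$ with $t:=\delta(x)-\tau>0$
\[
D_h\phi(x)\ge-\rho^{-1}t^{s-1}|h|^2\quad\text{for }|h|\le t/2,\qquad\text{and}\qquad A_s\phi(x)\ge c.
\]
\end{lemma}

\begin{proof}
Put $w:=t^s$. If $w\ge b$, then $\phi(x)=G(b)=\max\phi$. Hence $D_h\phi(x)\ge0$ for all $h$, and $D_h\phi(x)=G(b)$ for $|h|>\diam\Omega$. By \eqref{eq:moments}, $A_s\phi(x)\ge\frac{\Lambda}{s}G(b)(\diam\Omega)^{-2s}>0$.

Now let $w<b$, so that $t<1$. Let $B_\rho(a)$ be an exterior ball at a boundary point closest to $x$. Then $\rho\le|x-a|\le\rho+\delta(x)$. With $\omega:=(x-a)/|x-a|$, the concavity of the square root gives
\[
|x+h-a|\le|x-a|+\omega\cdot h+\frac{|h|^2}{2|x-a|}\le\rho+\delta(x)+\omega\cdot h+\frac{|h|^2}{2\rho}\qquad\text{for all }h\in\R^d.
\]
Moreover $\delta(x+h)\le(|x+h-a|-\rho)_+$. With $p$ from Lemma \ref{lem:half}, the properties of $G$ therefore yield
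\[
\phi(x+h)\le G(p(h))+E(h),\qquad E(h):=1\wedge\Big[\Big(t+\omega\cdot h+\frac{|h|^2}{2\rho}\Big)_+^s-(t+\omega\cdot h)_+^s\Big].
\]
The graph of $G$ lies below its tangent at $w=p(0)$, and at the origin the gap between the two is $G(w)-wG'(w)=\frac12w^{3/2}$. Since $\phi(x)=G(w)$, we obtain
\begin{equation}\label{eq:key}
\phi(x)-\phi(x+h)\ge G'(w)\big(p(0)-p(h)\big)+\tfrac12w^{3/2}\,\1_{\{p=0\}}(h)-E(h).
\end{equation}
The mean value theorem and the H\"older continuity of $r\mapsto r_+^s$ give, respectively,
\[
E(h)\le\rho^{-1}t^{s-1}|h|^2\quad\text{for }|h|\le t/2,\qquad
E(h)\le1\wedge\Big(\frac{|h|^2}{2\rho}\Big)^s\le\Big(\frac{|h|^2}{2\rho}\Big)^{5s/6}\quad\text{for all }h.
\]
By \eqref{eq:moments}, $\int E\di\nu\le C_1(t^{1-s}+t^{-s/3})\le2C_1w^{-1/3}$ with $C_1=C_1(s,\Lambda,\rho)$.

We average \eqref{eq:key} over $h$ and $-h$. For $|h|\le t/2$ we have $D_hp(0)\ge0$ by concavity, and the first claim follows. Integration against $\nu$ and Lemma \ref{lem:half} give
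\[
A_s\phi(x)\ge\frac{\lambda}{4s}\,w^{-1/2}-2C_1w^{-1/3}.
\]
As $C_1$ does not depend on $b$, we can choose $b$ so small that the right-hand side is at least $1$ for all $w\in(0,b)$.
\end{proof}

\section{Proof of the maximum principle}\label{sec:proof}

\textbf{Proof of Theorem \ref{th:main}:} Let $\varepsilon>0$, take $b$ and $c$ from Lemma \ref{lem:barrier}, and let $\phi$ be the function \eqref{eq:barrier} with $\tau=2\varepsilon$. The function
\[
\eta:=\phi*\zeta_\varepsilon
\]
is smooth, nonnegative and supported in $\{\delta\ge\varepsilon\}$. Hence $\eta\in C_c^\infty(\Omega)$. We need two bounds on $A_s\eta$.

First let $\delta(x)\ge4\varepsilon$. Every $y\in B_\varepsilon(x)$ satisfies $\delta(y)-\tau\ge\varepsilon$. By Lemma \ref{lem:barrier} and \eqref{eq:holder}, $D_h\phi(y)$ is at least $-\rho^{-1}\varepsilon^{s-1}|h|^2$ for $|h|\le\varepsilon/2$, and at least $-1$ for all other $h$. This lower bound is $\nu$-integrable and independent of $y$. The Fubini--Tonelli theorem thus applies and gives
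\begin{equation}\label{eq:inside}
A_s\eta(x)=\int_{B_\varepsilon(x)}\zeta_\varepsilon(x-y)\,A_s\phi(y)\di y\ge c\qquad\text{if }\delta(x)\ge4\varepsilon.
\end{equation}

Next let $x\in\R^d$ be arbitrary. Since $\nabla^2\zeta_\varepsilon$ has integral zero, \eqref{eq:holder} yields
\[
|\nabla^2\eta(x)|=\Big|\int_{B_\varepsilon}\big(\phi(x-y)-\phi(x)\big)\nabla^2\zeta_\varepsilon(y)\di y\Big|\le C_2\,\varepsilon^{s-2},\qquad C_2:=\|\nabla^2\zeta\|_{L^1}.
\]
So $|D_h\eta|\le C_2\varepsilon^{s-2}|h|^2$. By \eqref{eq:holder} we also have $|D_h\eta|\le|h|^s$. We use the former bound for $|h|\le\varepsilon$ and the latter for $|h|>\varepsilon$. Then \eqref{eq:moments} gives a constant $C_3=C_3(d,s,\Lambda)$ with
\begin{equation}\label{eq:everywhere}
|A_s\eta|\le C_3\,\varepsilon^{-s}\qquad\text{in }\R^d.
\end{equation}

Lemma \ref{lem:kato}, \eqref{eq:inside} and \eqref{eq:everywhere} now show that
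\[
0\ge\int_\Omega u_+A_s\eta\di x\ge c\int_{\{\delta\ge4\varepsilon\}}u_+\di x-C_3\,\varepsilon^{-s}\int_{\{0<\delta<4\varepsilon\}}u_+\di x.
\]
Replacing $\varepsilon$ by $\varepsilon/4$ proves \eqref{eq:estimate}. The left-hand side of \eqref{eq:estimate} increases to $\int_\Omega u_+\di x$ as $\varepsilon\to0+$. Therefore \eqref{eq:strip} implies $u_+=0$ a.e.\ in $\Omega$. \qed

\end{document}
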